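\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fL}{\mathfrak L}
\newcommand{\W}{\mathcal W}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
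\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spz}{sp}

\begin{document}

\begin{center}
{\Large\bf Weight Functions and Characters\\[3pt]
of Quantum Kac--Moody Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\fg$ be a symmetrizable Kac--Moody algebra and let $q$ be a nonzero complex number
which is not a root of unity. We prove that the character of every irreducible highest
weight $U_q(\fg)$-module is, up to an explicit product, an irreducible character of a
classical algebra, determined by the torsion part of the highest weight. The proof
integrates projections of products of twisted currents. For quantum affine algebras we
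obtain the Kazhdan--Lusztig formula for all non-critical weights, and a Kac--Kazhdan
formula at each of the infinitely many critical levels.
\end{abstract}

\section{Introduction}

An irreducible highest weight module over the quantized enveloping algebra $U_q(\fg)$ of a
symmetrizable Kac--Moody algebra is fixed by the eigenvalues $\La_i\in\CC^\times$ of the
Cartan generators on its highest vector. The first problem about this module is to find its
character. Lusztig \cite{L} proved that for generic $q$ the integrable modules have the
classical characters. Drinfeld \cite{D92} asked whether the same is true for all highest
weights, and Etingof and Kazhdan \cite{EK} proved that it is when the deformation parameter
is formal. Tanisaki \cite{T} treated all numerical $q$ other than roots of unity, for
integrable modules.

A deformation from $q=1$ leaves two things undecided. It gives no control over special
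values of $q$, such as algebraic numbers. It also misses the weights for which the group
generated by $q^2$ and the $\La_i^2$ has torsion, and for these weights the character need
not be that of an irreducible $\fg$-module. For example, a quantum affine algebra behaves
critically at every level $k$ for which $q^{2(k+h^\vee)}$ is a root of unity, and only one
of these levels, the one studied in \cite{DE}, has a classical counterpart. In this paper we
settle the comparison problem for all $\fg$, all $q$ other than roots of unity and all
highest weights. The torsion part of the weight is an automorphism $s$ of $\fg$ of finite
order, and the quantum module is governed by the fixed point algebra of $s$.

Our proof uses a description of weight functions from the algebraic Bethe ansatz. Frappat, Khoroshkin, Pakuliak and Ragoucy
\cite{FKPR}, building on \cite{EKP}, treat an off-shell Bethe vector, or weight function, as
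the projection of a product of currents onto the intersection of two Borel subalgebras. They
calculate with it modulo the right ideal generated by the negative modes, so that only the
exchange relations of the currents are needed. This description leaves one free to move the
second Borel subalgebra, and we move it according to $s$. The currents are classical here,
and $q$ enters through the monodromy of the master function, whose critical points solve the
Bethe equations. Instead of evaluating the weight function at these points we integrate it.
The central identity is \eqref{scalar}: the classical scalar products of the integrated Bethe
vectors form the Gram matrix of the quantum Verma module.

Several ingredients are known. For $s=1$ the integrals are those of Schechtman and Varchenko
\cite{SV}, the cycles go back to \cite{FW}, and the classical and quantum contravariant forms
were compared for generic $q$ in \cite{V}. The case $s=1$ of our theorem is close to what can
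be extracted from \cite{V,BFS,KV}, and the main new case is $s\ne1$. The twisted weight
function is a version of the cyclotomic weight function of Vicedo and Young \cite{ViY}. For
diagram automorphisms, Varchenko and Young \cite{VaY} related cyclotomic arrangements to a
cocycle on the fixed point algebra, which is the model for the cocycle used below. For
finite-dimensional $\fg$ the role of the fixed point algebra is in line with \cite{Br,CF}, and
we claim no novelty in that case. We do not treat roots of unity, and we do not construct an
equivalence of categories.

Section~\ref{sect2} introduces the algebras and the projection, and states the main result as
Theorem~\ref{main}. Section~\ref{sect3} contains the algebraic part of the proof: the
residues of the weight function are matched with the inverse of a contravariant form.
Section~\ref{sect4} integrates the weight function and completes the proof.

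\section{Basic algebraic structures}\label{sect2}

\subsection{Highest weight modules over $U_q(\fg)$}

Let $\fg=\fn_-\oplus\fh\oplus\fn_+$ be a symmetrizable Kac--Moody algebra \cite{K} with simple
roots $\al_i$, root lattice $Q$ and positive roots $\Delta_+$. The invariant form is
normalized so that $(\al_i,\al_j)\in\ZZ$ and $(\al_i,\al_i)>0$, and
$(\rho,\al_i)=(\al_i,\al_i)/2$. We write $q=e^{\pi\ii\hbar}$ with $\hbar\in\CC\setminus\QQ$,
and $q^x=e^{\pi\ii\hbar x}$. The algebra $U_q(\fg)$ has generators $E_i,F_i$ and commuting
invertible generators $K_i$, subject to the quantum Serre relations and
\[
K_iE_j=q^{(\al_i,\al_j)}E_jK_i,\qquad K_iF_j=q^{-(\al_i,\al_j)}F_jK_i,\qquad
[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}).
\]
For a collection $\La=(\La_i)$ of nonzero numbers, $M_q(\La)$ is the Verma module with
$K_i=\La_i$ on the highest vector. It is graded by $Q$, and $L_q(\La)$ is its irreducible
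graded quotient. All characters are normalized so that the highest vector contributes $1$.

Replace $\La_i$ by $\La_iq^{\ep(\rho,\al_i)}$. The \emph{Gram matrix} of degree $\be$ consists
of the scalars by which the elements $E_{j_1}\cdots E_{j_n}F_{i_n}\cdots F_{i_1}$ act on the
highest vector, where $\sum\al_{i_a}=\sum\al_{j_a}=\be$. Let $d_k(\be)$ be the number of its
elementary divisors over $\CC[[\ep]]$ that are equal to $\ep^k$. Then
\[
\ch_kM_q(\La)=\sum_\be d_k(\be)e^{-\be}
\]
is the character of the $k$-th layer of the Jantzen filtration. In particular,
$\ch_0M_q(\La)=\ch L_q(\La)$.

\subsection{The classical algebra attached to a highest weight}\label{sect2.2}

\begin{definition}
A {\em Jordan decomposition} of $\La$ consists of a homomorphism $\si:Q\to\QQ$ and a weight
$\la\in\fh^*$ such that
\begin{equation}\label{jordan}
\La_i=e^{\pi\ii\si(\al_i)}q^{(\la,\al_i)},\qquad
1\notin\mathsf E:=\QQ\hbar+\sum_i\QQ\,\hbar(\la,\al_i).
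\end{equation}
We put $s(\ga)=e^{2\pi\ii\si(\ga)}$ for $\ga\in Q$.
\end{definition}

Every $\La$ has such a decomposition. Indeed, write $\La_i=e^{\pi\ii\eta_i}$ and choose a
$\QQ$-linear map $\varpi:\CC\to\QQ$ with $\varpi(1)=1$ and $\varpi(\hbar)=0$. Then take
$\si(\al_i)=\varpi(\eta_i)$ and $\hbar(\la,\al_i)=\eta_i-\varpi(\eta_i)$. We fix one Jordan
decomposition.

Let $\fn^s_\pm$ be the sum of the root spaces $\fg_{\pm\al}$ with $\al\in\Delta_+$ and
$s(\al)=1$. We recall a construction of Borcherds \cite{Bo}. Let $\omega_0$ be the compact
involution of $\fg$. The Hermitian form $-(\omega_0y',y)$ is positive definite on $\fn_-$
\cite[Theorem 11.7]{K}. Choose an orthonormal basis $\mathsf f_j\in\fg_{-\be_j}$, $j\in\Pi$,
of the orthogonal complement of $[\fn^s_-,\fn^s_-]$ in $\fn^s_-$, and put
$\mathsf e_j=-\omega_0\mathsf f_j$. These elements generate $\fn^s_-$ and $\fn^s_+$. By
invariance of the form, with $\fh$ and $\fh^*$ identified,
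\begin{equation}\label{gens}
[\mathsf e_j,\mathsf f_{j'}]=\delta_{jj'}\be_j,\qquad
([\fn^s_+,\fn^s_+],\mathsf f_j)=0 .
\end{equation}
Let $\fg_s$ be the generalized Kac--Moody algebra with the symmetric matrix
$(\be_j,\be_{j'})_{j,j'\in\Pi}$. Its nilpotent subalgebras are $\fn^s_\pm$, and we grade it and
its modules by $Q$. Its simple coroots $\mathsf h_j$ are taken linearly independent, although
the $\be_j$ need not be. Define a weight $\la_s$ of $\fg_s$ by
\begin{equation}\label{las}
\la_s(\mathsf h_j)=(\la+\rho,\be_j)-\tfrac12(\be_j,\be_j).
\end{equation}
Denote by $M_s(\la_s)$ and $L_s(\la_s)$ the Verma module and the irreducible module over
$\fg_s$. The series $\ch_kM_s(\la_s)$ are defined as above, with $\la$ replaced by
$\la+\ep\rho$ in \eqref{las}.

\subsection{Projections and twisted weight functions}\label{sect2.3}

Let $\ff=\bigoplus\ff_{-\ga}$ be a Lie algebra graded by a lattice, and let $\si$ be a rational
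linear form on this lattice. The twisted current algebra $\fL$ is spanned by the modes $y[k]$,
where $y\in\ff_{-\ga}$ and $k\in\si(\ga)+\ZZ$, with $[y[k],y'[k']]=[y,y'][k+k']$. The currents
are
\[
y(t)=\sum_{k\in\si(\ga)+\ZZ}y[k]\,t^{-k-1}=y^+(t)+y^-(t),
\]
where $y^+(t)$ contains the modes with $k\geq0$ and $y^-(t)$ those with $k<0$. These modes span
subalgebras $\fL^+$ and $\fL^-$. As an abstract Lie algebra $\fL$ is $\ff[t,t^{-1}]$. What
depends on $\si$ is the position of the cut between $\fL^+$ and $\fL^-$.

\begin{definition}
Let $I=\fL^-U(\fL)$ be the right ideal generated by the negative modes, and let
$P:U(\fL)\to U(\fL^+)$ be the projection along $I$. The series
$P\big(y_1(t_1)\cdots y_n(t_n)\big)$ is the {\em twisted universal weight function}.
\end{definition}

For $\si=0$ this is the weight function of \cite{EKP,FKPR} at $q=1$.

\subsection{The character formula}

\begin{theorem}\label{main}
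Let $\fg$ be a symmetrizable Kac--Moody algebra, let $q$ be not a root of unity, and let $\La$
be any highest weight, with a Jordan decomposition $(\si,\la)$. Then
\begin{equation}\label{main-id}
\ch L_q(\La)=\ch L_s(\la_s)\prod_{\al\in\Delta_+,\ s(\al)\ne1}(1-e^{-\al})^{-\mult\al}.
\end{equation}
The same relation holds between $\ch_kM_q(\La)$ and $\ch_kM_s(\la_s)$ for every $k\geq0$.
\end{theorem}

For $\si=0$ we have $\fg_s=\fg$ and $\la_s=\la$. This gives the answer to Drinfeld's question
for numerical $q$.

\begin{corollary}\label{cor1}
Let $\La_i=q^{(\la,\al_i)}$, where $1\notin\mathsf E$. For example, all $(\la,\al_i)$ may be
rational. Then $L_q(\La)$ and the $\fg$-module $L(\la)$ have the same character.
\end{corollary}

Now let $\fg$ be affine, with null root $\delta$. For $\be=\sum n_i\al_i$ put
$\La_\be=\prod\La_i^{n_i}$. Set
\[
\zeta=\La_\delta^2\,q^{2(\rho,\delta)},\qquad
\Delta(\La)=\{\al\ \text{a real root}:\ \La_\al^2\,q^{2(\rho,\al)}\in q^{(\al,\al)\ZZ}\}.
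\]
The reflections in the roots of $\Delta(\La)$ generate a Coxeter group $W(\La)$. Denote by
$\ell$, $P_{y,w}$ and $P'_{w,y}$ its length function, its Kazhdan--Lusztig polynomials and the
inverse Kazhdan--Lusztig polynomials. Put $w\cdot\la=w(\la+\rho)-\rho$.

\begin{corollary}\label{cor2}
{\rm(i)} Suppose that $\zeta$ is not a root of unity. Then $\la=w\cdot\la_0$ with $w\in W(\La)$,
where the numbers $(\la_0+\rho,\al)$, $\al\in\Delta(\La)\cap\Delta_+$, are either all $\leq0$ or
all $\geq0$. Take $w$ shortest in the first case and longest in the second. Then
$\ch L_q(\La)\prod_{\al\in\Delta_+}(1-e^{-\al})^{\mult\al}$ equals, respectively,
\[
\sum_{y\leq w}(-1)^{\ell(w)-\ell(y)}P_{y,w}(1)\,e^{y\cdot\la_0-\la}
\qquad\text{or}\qquad
\sum_{y\geq w}(-1)^{\ell(y)-\ell(w)}P'_{w,y}(1)\,e^{y\cdot\la_0-\la}.
\]
{\rm(ii)} Suppose that $\fg$ is untwisted, $\zeta$ is a root of unity of order $d\geq1$, and
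$\Delta(\La)=\emptyset$. Then
\[
\ch L_q(\La)=\prod_{\al\in\Delta_+\ {\rm real}}(1-e^{-\al})^{-1}
\prod_{k>0,\ d\nmid k}(1-e^{-k\delta})^{-\mult k\delta}.
\]
\end{corollary}

At the remaining critical weights, and in indefinite type, \eqref{main-id} is explicit exactly
as far as the classical characters are known.

\section{Proofs}\label{sect3}

We prove Theorem~\ref{main} in one degree $\be$ at a time. The letters of a word of degree $\be$
are first made distinct, so that their scalar products become independent parameters. For
generic parameters the inverse of the contravariant form is a sum over trees, and the same
trees label the residues of the weight function. The special parameters that we need are
reached in Section~\ref{sect4} by continuity.

\subsection{A central extension of the fixed point algebra}\label{sect3.1}

Let $\fa=\fa_-\oplus\fh\oplus\fa_+$ be a Lie algebra with a non-degenerate invariant symmetric
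form, by which we identify $\fh$ and $\fh^*$. Assume that $\fh$ is abelian and acts diagonally
with finite-dimensional root spaces, and that $\fa_-$ is generated by vectors $f_i$ of linearly
independent weights $-\al_i$. Assume also that the form pairs $\fa_+$ with $\fa_-$. Let $e_i$
be dual to $f_i$, and suppose that $f_i\mapsto e_i$ extends to a homomorphism
$\iota:\fa_-\to\fa_+$. It need not be bijective. The weight $\rho$ is defined as before.

Choose a homogeneous basis $y_k$ of $\fa_-$ and the dual basis $x^k$ of $\fa_+$, and put
$r=\sum y_k\ot x^k$. For $y\in\fa_{-\ga}$, $\ga>0$, invariance of the form gives
\begin{equation}\label{cob}
[r,y\ot1+1\ot y]=y\ot\ga+\partial y,\qquad
\partial y=\sum_{0<\deg x^k<\ga}y_k\ot[x^k,y],
\end{equation}
since the terms with the second factor in $\fa_+$ cancel. The tensor $\partial y$ is skew,
because $(\partial y,x\ot x')=(y,[x',x])$. The left hand side of \eqref{cob} is a $1$-cocycle
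in $y$. Therefore, for $y'\in\fa_{-\ga'}$,
\begin{equation}\label{rule}
\partial f_i=0,\qquad
\partial[y,y']=y\cdot\partial y'-y'\cdot\partial y+(\ga,\ga')(y'\ot y-y\ot y').
\end{equation}

Let $s$ be a character of the root lattice. Write $\fa=\fa^s\oplus\fm_-\oplus\fm_+$, where
$\fa^s$ is the sum of $\fh$ and the root spaces on which $s=1$, and $\fm_\pm\subset\fa_\pm$ are
the sums of the other root spaces. For $u\in\fa^s$ the blocks $u_{+-}:\fm_-\to\fm_+$ and
$u_{-+}:\fm_+\to\fm_-$ of $\ad u$ have finite rank. Thus we have the standard $2$-cocycle
\cite{KP}
\[
\psi(u,u')=\tfrac12\tr(u'_{-+}u_{+-}-u_{-+}u'_{+-}).
\]
It vanishes unless $u$ and $u'$ have opposite nonzero weights. For $y\in\fa^s_-$ split
$\partial y=\partial_sy+\partial'y$ into its parts in $\fa^s_-\ot\fa^s_-$ and in
$\fm_-\ot\fm_-$. We write $[\tau]$ for the image of a tensor $\tau$ under the Lie bracket. Since
$(x^k,[y,[x,y_k]])=(x,[y_k,[x^k,y]])$, we have
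\begin{equation}\label{psi}
\psi(x,y)=\tfrac12(x,[\partial'y]),\qquad x\in\fa_+^s,\quad y\in\fa^s_-.
\end{equation}
By an $\hat\fa^s$-module we mean a weight module over the extension of $\fa^s$ by $\psi$, with
weights bounded above, on which the central element acts by $1$. Let $r_s$ be the part of $r$
in $\fa^s_-\ot\fa^s_+$, and let $\Omega=\sum y_kx^k$ be the product of its two factors. For a
vector $m$ of such a module put $\nu(m)=r_s(1\ot m)$.

\begin{proposition}\label{casimir}
For all $y\in\fa_{-\ga}$, $\ga>0$,
\begin{equation}\label{T}
\tfrac12[\partial y]=\big((\rho,\ga)-\tfrac12(\ga,\ga)\big)y .
\end{equation}
If $s(\ga)=1$, then on any $\hat\fa^s$-module
\begin{gather}
\nu(ym)=(\ad y\ot1+1\ot y)\,\nu(m)
+\big(y\ot\ga+\partial_sy+\tfrac12[\partial'y]\ot1\big)(1\ot m),\label{coact}\\
[\Omega,y]=y\,\big(\ga+(\rho,\ga)-\tfrac12(\ga,\ga)\big).\label{Om}
\end{gather}
\end{proposition}

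\begin{proof}
By \eqref{cob} and \eqref{psi}, in the central extension
\[
[r_s,y\ot1+1\ot y]=y\ot\ga+\partial_sy+\tfrac12[\partial'y]\ot1 .
\]
Applying this to $1\ot m$ we get \eqref{coact}. Multiplying the two factors and using that
$\partial_sy$ is skew, we get $[\Omega,y]=y\ga+\frac12[\partial y]$.

Take $s=1$ in the last formula. Then $[\Omega,f_i]=f_i\al_i$, so $\Omega$ acts on the weight
$\la-\be$ of a Verma module by
\begin{equation}\label{eig}
\omega_\la(\be)=(\la+\rho,\be)-\tfrac12(\be,\be).
\end{equation}
Applying $[\Omega,y]$ to the highest vector now gives \eqref{T}. Formula \eqref{Om} follows
for every $s$.
\end{proof}

Formula \eqref{Om} says that the operator equal to $\Omega-\omega_\la(\be)$ on the weight
$\la-\be$ commutes with $\fa^s_-$. In particular it vanishes on the Verma module $U(\fa^s_-)$
over $\hat\fa^s$ with highest weight $\la$. The contravariant form $S$ on this module is defined
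by the orthogonality of different weights and by
\begin{equation}\label{S}
S(1,1)=1,\qquad S(m,ym')=-S(\iota(y)m,m'),\quad y\in\fa^s_-.
\end{equation}

\subsection{Basic notations}

Fix $\be=\al_{i(1)}+\dots+\al_{i(n)}$ with $n\geq1$, and put $[n]=\{1,\dots,n\}$. Let $G$ be
the group of permutations of $[n]$ which preserve the function $i(a)$. Put
$\si_a=\si(\al_{i(a)})$, and let $N$ be a common denominator of these numbers. We use parameters
$p_{ab}=p_{ba}$, $a\neq b$, and $l_a$. They vary in a small neighbourhood of the \emph{base
point}
\begin{equation}\label{base}
p_{ab}=\hbar(\al_{i(a)},\al_{i(b)}),\qquad l_a=\hbar(\la,\al_{i(a)}).
\end{equation}
The numbers $p_{aa}$ are fixed by the same formula. We also fix a large real number
$\mu\notin\QQ+\mathsf E$. By \eqref{jordan},
\begin{equation}\label{nonres}
(\mathsf E+\QQ\mu)\cap\QQ=0 .
\end{equation}

Let $\ff$ be the free Lie algebra on $f_1,\dots,f_n$. Let $\fh'$ have the basis $\epsilon_a$,
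$\epsilon^a$ with $(\epsilon_a,\epsilon_b)=p_{ab}$, $(\epsilon_a,\epsilon^b)=\delta_{ab}$ and
$(\epsilon^a,\epsilon^b)=0$, and give $f_a$ the weight $-\epsilon_a$. The standard cobracket,
proportional to $f_a\wedge\epsilon_a$ on $f_a$ and zero on $\fh'$, makes $\fh'\oplus\ff$ a Lie
bialgebra \cite{D86,SV}. Its double is the orthogonal sum of a central copy of $\fh'$ and of a
Lie algebra
\[
\fd=\ff\oplus\fh'\oplus\ff^*,
\]
where $\ff^*$ is the graded dual. For all values of the $p_{ab}$ this algebra satisfies the
assumptions of Section~\ref{sect3.1}, and its structure constants are polynomials in the
$p_{ab}$. We set $\si(\epsilon_a)=\si_a$ and $s=e^{2\pi\ii\si}$.

Let $M_0=U(\ff^s)$ be the Verma module over $\hat\fd^s$ whose highest weight has scalar
products $l_a$ with the $\epsilon_a$. Let $M_1=U(\ff)$ be the Verma module over $\fd$ for which
all these scalar products equal $\mu$. Then $M_0\ot M_1$ is a $\hat\fd^s$-module. The product
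of the two contravariant forms is again denoted by $S$ and satisfies \eqref{S}. An element has
\emph{degree} $J\subset[n]$ if it contains each $f_a$, $a\in J$, once and no other generator.
Put
\[
V=(M_0\ot M_1)_{[n]},\qquad R=V\cap\ff^s(M_0\ot M_1).
\]
Since $M_0$ is free of rank one over $U(\ff^s)$, we have $V/R\cong(M_1)_{[n]}$. Hence
$\dim V/R=n!$.

The master function
\[
\Phi=\prod_at_a^{-l_a}(1-t_a)^{-\mu}\prod_{a<b}(t_a-t_b)^{p_{ab}}
\]
is a multivalued function on $Y=\{t\in\CC^n:\ t_a\ne0,1,\ t_a\ne t_b\}$. Let $X\supset Y$ be
the moduli space of stable rational curves with the marked points $0,1,\infty,t_1,\dots,t_n$.
Its boundary has normal crossings. The components are the divisors $D_J$, $|J|\geq2$, where the
$t_a$ with $a\in J$ collide, and the divisors $D^0_J,D^1_J,D^\infty_J$, $J\ne\emptyset$, where
they collide with $0$, $1$, $\infty$. The orders of $\Phi$ along them are
\begin{equation}\label{orders}
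\theta_J=p_J,\quad \theta^0_J=p_J-l_J,\quad \theta^1_J=p_J-|J|\mu,\quad
\theta^\infty_J=l_J+|J|\mu-p_{[n]}+p_{[n]\setminus J}.
\end{equation}
Here $p_J$ is the sum of the $p_{ab}$ over the pairs $a<b$ in $J$, and $l_J$, $\si_J$ are sums
over $J$. The parameters are \emph{generic} if none of the numbers \eqref{orders} is rational.
Generic parameters are dense. At the base point $\theta^1_J$ and $\theta^\infty_J$ are not
rational, by \eqref{nonres}.

The zero-dimensional strata $o$ of $X$ correspond to trivalent trees with the leaves
$0,1,\infty,t_1,\dots,t_n$. Such a tree has three legs, joining one node to $0$, $1$ and
$\infty$, and binary trees hang on the legs. Let $\theta_o$ be the product of the $n$ orders
\eqref{orders} at $o$. We call $D^0_J$ and $D^\infty_J$ \emph{twisted} if $\si_J\notin\ZZ$. A
point $o$ is \emph{untwisted} if it lies on no twisted divisor, and \emph{finite} if nothing
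hangs on the leg of $\infty$.

A binary tree $T$ with the leaves $J$ gives a Lie monomial $f_T$ of degree $J$, defined up to
sign. Let $o$ be finite and untwisted. Let $T_1,\dots,T_k$ and $T'_1,\dots,T'_{k'}$ be the trees
on the legs of $0$ and $1$, counted from these leaves. We put
\[
m_o=f_{T_k}\cdots f_{T_1}\ot f_{T'_{k'}}\cdots f_{T'_1}\in V,\qquad
\Theta=\sum_{o\ \text{finite, untwisted}}\frac{m_o\ot m_o}{\theta_o}.
\]

\subsection{The inverse of the contravariant form}

The next statement iterates the linear equation given by the Casimir operator, as in
\cite{ABRR}.

\begin{proposition}\label{inverse}
For generic parameters and every $J\subset[n]$, the map $\iota$ is bijective in degree $J$, and
$S$ is symmetric and non-degenerate on $(M_0\ot M_1)_J$. Its inverse on $V$ is $\Theta$.
\end{proposition}

\begin{proof}
Let $r_J$ be the part of $r$ of degree $J$. By \eqref{T}, $[\partial y]=-2p_Jy$ in degree $J$.
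As $([x^k,x^{k'}],y)=-(x^{k'},[x^k,y])$, this means that
\[
2p_J\,r_J=\sum[y_k,y_{k'}]\ot[x^k,x^{k'}],
\]
where the degrees of $y_k$ and $y_{k'}$ form an ordered partition of $J$. By induction
\[
r_J=\sum_T\frac{f_T\ot\iota(f_T)}{\theta_T}.
\]
Here $T$ runs over the binary trees on $J$, and $\theta_T$ is the product of the $p_{J'}$ over
the sets $J'$ of leaves above the nodes of $T$. So $\iota$ is surjective, hence bijective, in
degree $J$.

Let $m\in M_0$ have degree $K\ne\emptyset$. By \eqref{eig}, $\Omega m=-\theta^0_Km$, that is,
\[
m=-\frac1{\theta^0_K}\sum_T\frac{f_T\,\iota(f_T)\,m}{\theta_T},
\]
where $T$ runs over the binary trees on the subsets $J\subset K$ with $\si_J\in\ZZ$. Apply the
same formula to $\iota(f_T)m$, and continue until the highest vector is reached. In $M_1$ do the
same with $\theta^1_K$ and without the condition on $J$. By \eqref{S} the result, for $m\in V$,
is
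\[
m=\sum_o\frac{S(m,m_o)}{\theta_o}\,m_o .
\]
So $S$ is inverse to the symmetric tensor $\Theta$. The argument applies equally to any subset
of $[n]$.
\end{proof}

\begin{lemma}\label{OmR}
At the base point the operator $\Omega$ preserves $R$ and is invertible on it.
\end{lemma}

\begin{proof}
Let $Z$ be the operator on $M_0\ot M_1$ obtained from $\Omega$ by subtracting \eqref{eig} for
the total highest weight. It commutes with $\ff^s$. Let $N_k$ be the $\ff^s$-submodule
generated by the components of degrees $K$ with $|K|\leq k$. If $m$ has degree $K$ and $|K|=k$,
then $\Omega m\in N_{k-1}$. So for $u\in U(\ff^s)$ of degree $J=[n]\setminus K$, the relation
$Zum=uZm$ gives
\[
\Omega\,um\equiv\theta^\infty_J\,um\pmod{N_{k-1}}.
\]
It remains to note that $R=V\cap N_{n-1}$ and that $\theta^\infty_J\ne0$ for $J\ne\emptyset$.
\end{proof}

\subsection{Ordering of the currents}

We apply Section~\ref{sect2.3} to the free Lie algebra $\ff$. The subalgebra $\fL^+$ acts on
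$M_0\ot M_1$ by evaluation at the points $0$ and $1$:
$y[k]\mapsto\delta_{k0}\,y\ot1+1\ot y$. For homogeneous $y_a\in\ff$ and $m\in M_0\ot M_1$ put
\[
\W(y_1,\dots,y_n;m)=P\big(y_1(t_1)\cdots y_n(t_n)\big)\,m,\qquad
\W=\W(f_1,\dots,f_n;1\ot1).
\]
Replacing $\si$ by $-\si$ we get a second series $\W'$. Both take values in $V$. For
$0\leq x<1$ set
\[
\kappa_x(t,z)=\frac{(z/t)^x}{t-z},\qquad \kappa_x(t,0)=\frac{\delta_{x0}}t .
\]

\begin{proposition}\label{order}
Let $y_n\in\ff_{-\ga}$ and let $x$ be the fractional part of $\si(\ga)$. Then
\begin{equation}\label{rec}
\begin{split}
\W(y_1,\dots,y_n;m)={}&\W\big(y_1,\dots,y_{n-1};
(\kappa_x(t_n,0)\,y_n\ot1+\kappa_x(t_n,1)\,1\ot y_n)m\big)\\
&+\sum_{a<n}\kappa_x(t_n,t_a)\,\W(y_1,\dots,[y_n,y_a],\dots,y_{n-1};m),
\end{split}
\end{equation}
where the kernels are expanded in the domain $|t_1|>\dots>|t_n|>1$. The resulting algebraic
function is symmetric in the pairs $(y_a,t_a)$.
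\end{proposition}

\begin{proof}
Let $A$ be the product of the first $n-1$ currents. We have $P(Ay_n^+(t_n))=P(A)y_n^+(t_n)$,
which gives the first term. Modulo $I$ the product $Ay_n^-(t_n)$ equals $[A,y^-_n(t_n)]$.
Summing $[y_a(t_a),y_n[k]]=t_a^k\,[y_a,y_n](t_a)$ against $t_n^{-k-1}$ over $k<0$ gives the
other terms.

By \eqref{rec}, the poles on the diagonals are simple. The commutator of $y_a(t_a)$ and
$y_b(t_b)$ is killed by $t_a-t_b$. So the series $\prod_{a<b}(t_a-t_b)\,\W(y_1,\dots,y_n;m)$
converges for all $|t_a|>1$ and does not depend on the order of the currents.
\end{proof}

Write $t^\si=\prod t_a^{\si_a}$ and $dt=dt_1\wedge\dots\wedge dt_n$. The functions $t^\si\W$ and
$t^{-\si}\W'$ are rational and regular on $Y$. The substitution $t_a=u_a^N$ defines a covering
$\widetilde Y\to Y$. Here $\widetilde Y$ is the complement of the hyperplanes $u_a=0$,
$u_a=\varsigma$ and $u_a=\varsigma u_b$, where $\varsigma^N=1$. Let $\mathcal A$ be the span of
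the products of $n$ logarithmic differentials of their equations. Let $\mathcal A^\si$ be the
part of $\mathcal A$ which transforms under the deck group as $t^{-\si}$ does.

\begin{proposition}\label{span}
The forms $\xi(\W)\,dt$, $\xi\in V^*$, are exactly the elements of $\mathcal A^\si$.
\end{proposition}

\begin{proof}
A \emph{forest} $\pi$ assigns to each $a$ a parent $z_a\in\{0,1,t_1,\dots,t_{a-1}\}$. Let $x_a$
be the fractional part of $\si_J$, where $J$ consists of $a$ and its descendants. Call $\pi$
\emph{admissible} if $x_a=0$ whenever $z_a=0$. Iteration of \eqref{rec} gives
\[
\W\,dt=\sum_{\pi\ \text{admissible}}\phi_\pi\,m_\pi,\qquad
\phi_\pi=\prod_a\kappa_{x_a}(t_a,z_a)\,dt .
\]
To describe $m_\pi$, put $\bar y_a=\ad\bar y_{c_1}\cdots\ad\bar y_{c_k}f_a$, where
$c_1<\dots<c_k$ are the children of $t_a$. The two tensor factors of $m_\pi$ are the products,
in increasing order, of the $\bar y_a$ over the children of $0$ and of $1$. For $a\in J$ the map
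$u\mapsto(\ad u)f_a$ is an isomorphism $U(\ff)_{J\setminus a}\to\ff_J$. By induction and the
Poincar\'e--Birkhoff--Witt theorem, the $m_\pi$ form a basis of $V$. It remains to show that the
$\phi_\pi$ span $\mathcal A^\si$.

For $t=u^N$ and $z=v^N$ we have
$\kappa_x(t,z)\,dt=\sum_{\varsigma^N=1}\varsigma^{-Nx}\,du/(u-\varsigma v)$. So $\phi_\pi$ is a
nonzero element of $\mathcal A^\si$. It lies in the span $\mathcal A_\pi$ of the forms
$\bigwedge_ad\log(u_a-\varsigma_az_a^{1/N})$. The three-term relations between logarithmic forms
show that $\mathcal A$ is the sum of the $\mathcal A_\pi$ over all forests. The deck group is
abelian and permutes the spanning forms of $\mathcal A_\pi$ transitively, so
$\dim\mathcal A_\pi\cap\mathcal A^\si\leq1$. If $z_a=0$, a common rotation of $u_a$ and its
descendants fixes these forms. So the intersection is zero unless $\pi$ is admissible.
\end{proof}

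A form of $\mathcal A$ has at most a logarithmic pole along any divisor over $\widetilde Y$.
Hence near a boundary divisor $z=0$ of $X$ the form $\W dt$ is $z^x$ times a logarithmic form,
where $x\in[0,1)$ is fixed by the monodromy. For $\W'dt$ we get in the same way an exponent
$x'$. We have $x+x'=1$ on the twisted divisors and $x=x'=0$ on the others. At an untwisted
point $o$ the iterated residues of both forms are defined. Their tensor product does not depend
on the order of the divisors, nor on the branch of $t^\si$.

\begin{proposition}\label{res}
Let $o$ be untwisted. If $o$ is finite, then $\Res_o\W dt\ot\Res_o\W'dt=m_o\ot m_o$. Otherwise
both residues belong to $R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{order} any variable may be put last. Then \eqref{rec} shows that the
residue at $t_b=t_a$ replaces the two currents by the current of $[y_b,y_a]$. The residue at
$t_b=0$ or at $t_b=1$ removes $y_b$ and replaces $m$ by $(y_b\ot1)m$ or by $(1\ot y_b)m$.

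For the residue at $t_b=\infty$, where $y_b\in\ff^s$, put the variable first. Modulo $I$ the
current $y_b(t_b)$ may be replaced by $y_b^+(t_b)=y_b[0]\,t_b^{-1}+O(t_b^{-2})$. The mode
$y_b[0]$ normalizes $\fL^-$, so $P(y_b[0]A)=y_b[0]P(A)$. Thus this residue is the result of
applying $-y_b$ to the weight function of the other currents.

The tree of $o$ has two adjacent leaves of which at least one is a variable. The corresponding
divisor is the space $X$ for $n-1$ variables, and the residue along it is one of the four just
found. Induction gives the statement. The same sequence of residues serves for $\W$ and $\W'$,
so the signs agree.
\end{proof}

\section{Integration of the weight function}\label{sect4}

\subsection{Twisted homology}

Put $\Psi=t^{-\si}\Phi$ and $\eta_a=l_a+\si_a$. We integrate $\Phi\W dt$ over cycles in $Y$ loaded
with constant multiples of branches of $\Psi$, and $\Phi^{-1}\W'dt$ over cycles loaded with
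$\Psi^{-1}$. We use four known facts.

\begin{itemize}
\item[(a)] (Esnault, Schechtman, Viehweg \cite{ESV}.) Consider a product of complex powers of
affine linear functions on $\CC^n$, and give the hyperplane at infinity minus the sum of the
exponents. Suppose that for no edge of the projective arrangement is the sum of the exponents of
the hyperplanes containing it a positive integer. Then the twisted cohomology of the complement
is computed by the algebra generated by the logarithmic differentials of the linear functions.

\item[(b)] (Regularization, see \cite{AK}.) Let $D'$ be a union of boundary divisors around each
of which $\Psi$ has nontrivial monodromy, so that punctured neighbourhoods of the points of $D'$
are acyclic. Consider a locally finite semialgebraic cycle whose closure in $X$ meets no other
boundary divisor. It can be changed, in an arbitrarily small neighbourhood of $D'$, into a
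compact cycle. This preserves its locally finite class and the integrals of the forms whose
exponents along $D'$ have positive real parts.

\item[(c)] (Period relations, see \cite{AK,CM}.) Let the monodromy around every boundary divisor
be nontrivial. Then the twisted homology is concentrated in degree $n$ and has dimension
$|\chi(Y)|=n!$, and the intersection pairing is perfect. Let $\Gamma_w$, $\Gamma'_v$ be bases
for $\Psi$ and $\Psi^{-1}$, with intersection matrix $A$. The intersection number of two closed
$n$-forms is
$\langle\phi,\phi'\rangle=\pm\sum_{w,v}(A^{-1})_{vw}\int_{\Gamma_w}\phi\int_{\Gamma'_v}\phi'$.

\item[(d)] (Matsumoto \cite{M}; for general logarithmic connections, \cite{MH}.) Let $\mathcal E$
be a line bundle on $X$ with a flat logarithmic connection whose residues are not integers. Let
$\phi$ and $\phi'$ be logarithmic $n$-forms with values in $\mathcal E$ and $\mathcal E^*$. Then
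$\langle\phi,\phi'\rangle=\pm(2\pi\ii)^n\sum_o\Res_o\phi\,\Res_o\phi'/\vartheta_o$, where
$\vartheta_o$ is the product of the $n$ residues of the connection at $o$.
\end{itemize}

In (c), (d) and below, $\pm$ denotes a sign which depends only on $n$.

\subsection{Cycles and the quantum Gram matrix}

Let $w$ be a linear order on $[n]$, and let $c_a$ be the position of $a$ in it divided by $n+1$.
The cycle $\Gamma_w$ is the product of the nested contours
\begin{equation}\label{contour}
t_a=h\,c_a(1+\ii y_a)-|y_a|,\qquad y_a\in\RR,
\end{equation}
with $h=1$, oriented by $dy_1\wedge\dots\wedge dy_n$. Let $C_w$ be the chamber of $(0,1)^n$ in
which the $t_a$ increase along $w$. Let $\Gamma'_w$ and $C'_w\subset(-\infty,0)^n$ be the images
of $\Gamma_w$ and $C_w$ under the map $t_a\mapsto t_a/(t_a-1)$, which exchanges $1$ and $\infty$.
On a real chamber we use the branch
\[
\prod|t_a|^{-\eta_a}|1-t_a|^{-\mu}\prod|t_a-t_b|^{p_{ab}}
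\]
of $\Psi$, or its inverse. The cycle $\Gamma_w$ is loaded with $\Psi$, and $\Gamma'_w$ with
$\Psi^{-1}$, by continuation from their only real points.

On $\Gamma_w$ the variables stay away from $0$ and $1$, and the ratios $t_a/t_b$ stay away from
$1$. So the closure of $\Gamma_w$ meets only the divisors $D^\infty_J$. Likewise the closure of
$\Gamma'_w$ meets only the divisors $D^1_J$. Near the base point (b) applies, and we regard both
as compact cycles. Put
\begin{equation}\label{A}
A_{wv}=\prod_{a=1}^n2\ii\sin\pi\Big(\eta_a-\sum_{b\,:\ b<_wa,\ b<_va}p_{ab}\Big).
\end{equation}

\begin{proposition}\label{cycles}
Near the base point the classes $\Gamma_w$ are linearly independent, and so are the classes
$\Gamma'_v$. Their intersection matrix is $\pm A$.
\end{proposition}

\begin{proof}
The cycle $\Gamma_w$ crosses $\RR^n$ once, at the point $(c_a)\in C_w$. Hence
$\Gamma_w\cdot C_v=\pm\delta_{wv}$, and likewise $C'_w\cdot\Gamma'_v=\pm\delta_{wv}$. This proves
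the independence.

Let $h$ decrease from $1$ to $0$ in \eqref{contour}. If $b<_wa$, $h>0$ and $t_a-t_b$ is real,
then $|y_a|\leq|y_b|$, so $t_a-t_b>0$. Thus the homotopy, which is proper as a map to $\CC^n$,
stays in $Y$ for $h>0$. Moreover, the principal branches of the powers of $t_a$, of $1-t_a$ and
of $t_a-t_b$ for $b<_wa$ can be used throughout.

At $h=0$ every chamber $C'_v$ is covered $2^n$ times, according to the signs $\pm_a$ of the
$y_a$. The argument of $t_a$ tends to $\pm_a\pi$. For $b<_wa$ the argument of $t_a-t_b$ tends to
$\pm_a\pi$ if $|y_b|<|y_a|$, that is, if $b<_va$, and to $0$ otherwise. The orientation of a
sheet is the product of the signs. Summing over the signs we get
$\Gamma_w=\pm\sum_vA_{wv}C'_v$ in locally finite homology. Now intersect with $\Gamma'_v$.
\end{proof}

We call the \emph{Jantzen line} the set of parameters \eqref{base} with $\la$ replaced by
$\la+\ep\rho$. On this line $A_{\tau w,\tau v}=A_{wv}$ for all $\tau\in G$.

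\begin{lemma}\label{gram}
On the Jantzen line, the restriction of the form $A$ to the $G$-invariant vectors is, up to a
nonzero constant, the Gram matrix of $M_q(\La)$ in degree $\be$.
\end{lemma}

\begin{proof}
The words of degree $\be$ are the $G$-orbits of the orders $w=(w_1<\dots<w_n)$. Apply
$E_{i(v_1)}\cdots E_{i(v_n)}F_{i(w_n)}\cdots F_{i(w_1)}$ to the highest vector. Each $E_i$ removes
one letter $F_i$, and the possible matchings are labelled by $\tau\in G$. When the letter $a$ is
removed, the letters remaining on its right are those with $b<_wa$ and $b<_{\tau v}a$. The value
of $K_{i(a)}-K_{i(a)}^{-1}$ at this place is the $a$-th factor of $A_{w,\tau v}$. So the entry of
the Gram matrix is $\sum_\tau A_{w,\tau v}$.
\end{proof}

\subsection{Scalar products of the integrated Bethe vectors}

Define vectors of $V$ by
\[
B_w=\int_{\Gamma_w}\Psi\cdot t^\si\W\,dt,\qquad
B'_v=\int_{\Gamma'_v}\Psi^{-1}\cdot t^{-\si}\W'\,dt .
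\]
Since $\mu$ is large, both integrals converge absolutely and are holomorphic in the parameters
near the base point. On the Jantzen line the symmetry of $\W$ gives $\tau B_w=B_{\tau w}$ for
$\tau\in G$.

\begin{proposition}\label{prod}
For all parameters near the base point,
\begin{gather}
S(B_w,B'_v)=\pm(2\pi\ii)^nA_{wv},\label{scalar}\\
S(B_w,R)=S(R,B'_v)=0,\qquad \Omega B_w=\Omega B'_v=0 .\label{sing}
\end{gather}
\end{proposition}

\begin{proof}
The form $S$ and the operator $\Omega$ are polynomial in the parameters. So we may assume that
the parameters are generic.

Apply (d) to $\Phi\,\xi(\W)dt$ and $\Phi^{-1}\xi'(\W')dt$, where $\xi,\xi'\in V^*$. For
$\mathcal E$ take the extension whose residue along a divisor is the order of $\Phi$ plus the
exponent $x$ introduced before Proposition~\ref{res}. Along a twisted divisor the second form
then vanishes as a logarithmic form, because $x+x'=1$. So only the untwisted points contribute,
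and there $\vartheta_o=\theta_o$. If $\xi$ or $\xi'$ vanishes on $R$, then by
Proposition~\ref{res} the sum of residues is $(\xi\ot\xi')(\Theta)$. Comparing with (c) and
Proposition~\ref{cycles}, we obtain
\begin{equation}\label{period}
\pm(2\pi\ii)^n\,(\xi\ot1)\Theta=\sum_{w,v}(A^{-1})_{vw}\,\xi(B_w)\,B'_v
\qquad\text{whenever}\quad\xi(R)=0 .
\end{equation}

Such $\xi$ form a space of dimension $n!$, and $\Theta$ is non-degenerate. Therefore the $n!$
vectors $B'_v$ form a basis of the space of all the vectors $(\xi\ot1)\Theta$ with $\xi(R)=0$.
Since $\Theta$ is inverse to $S$, the functional which corresponds to $B'_v$ is
$\xi=S(\,\cdot\,,B'_v)$. Thus $S(R,B'_v)=0$. Substituting this $\xi$ into \eqref{period} and
comparing coefficients gives \eqref{scalar}. Exchanging the roles of the two forms gives
$S(B_w,R)=0$.

Finally, by \eqref{S} and Proposition~\ref{inverse}, a vector of $V$ orthogonal to $R$ is killed
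by $\iota(\ff^s)$, hence by all of $\fd^s_+$. So it is killed by $\Omega$.
\end{proof}

\begin{example}
Let $n=1$ and $0<\si_1<1$. Then $V$ is spanned by $m=1\ot f_1$, and $S(m,m)=-\mu$. We have
$\W=t^{-\si_1}(t-1)^{-1}m$ and $\W'=t^{\si_1-1}(t-1)^{-1}m$. With $\eta=\eta_1$, Euler's
integrals give
\[
B=\pm2\pi\ii\,\frac{\Gamma(\mu+\eta)}{\Gamma(\mu+1)\Gamma(\eta)}\,m,\qquad
B'=\pm2\ii\sin\pi\eta\ \frac{\Gamma(\eta)\Gamma(\mu)}{\Gamma(\mu+\eta)}\,m .
\]
So $S(B,B')=\pm2\pi\ii\cdot2\ii\sin\pi\eta$, in agreement with \eqref{scalar}.
\end{example}

The next statement is the reason for adapting the projection to $\si$. The rational parts of
the exponents have been moved from $\Phi$ into $\W$, and so they cause no resonance.

\begin{proposition}\label{complete}
Let $H$ and $H'$ be the spans of the vectors $B_w$ and $B'_v$. At the base point, and hence near
it, these vectors are bases of $H$ and $H'$, and $V=H\oplus R=H'\oplus R$.
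\end{proposition}

\begin{proof}
On $\widetilde Y$ the function $\Phi$ is a product of powers of linear functions with exponents
in $\mathsf E+\QQ\mu$. By \eqref{nonres}, (a) applies. Take the part of the cohomology which
transforms as $t^{-\si}$. We see that the forms $\Phi\mathcal A^\si$ span the $n$-th twisted
cohomology of $Y$ for $\Psi$. By Proposition~\ref{span}, a cycle over which the integral of
$\Phi\W dt$ vanishes is therefore homologous to zero. By Proposition~\ref{cycles} the $n!$ vectors
$B_w$ are linearly independent.

By \eqref{sing} and Lemma~\ref{OmR} we have $H\cap R=0$. Since $\dim V/R=n!$, this gives
$V=H\oplus R$. The proof for $H'$ is the same.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We restrict the parameters to the Jantzen line and extend scalars to $\CC[\ep]/(\ep^k)$, $k\geq1$.
All dimensions are taken over $\CC$. The case $k=1$ gives \eqref{main-id}.

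\medskip\noindent
1.\enspace\emph{The quantum side.} Let $K\subset V$ be the left kernel of $S$. By \eqref{sing}
and Proposition~\ref{complete}, $K$ is the direct sum of the left kernels of $S$ on $H\times H'$
and on $R\times R$. So $V/(K+R)$ is the quotient of $H$ by the first of them. By \eqref{scalar},
it is isomorphic as a $G$-module to the free module on the orders $w$ modulo the left kernel of
$A$. Taking invariants and using Lemma~\ref{gram}, we get
\begin{equation}\label{qside}
\dim\big(V/(K+R)\big)^G=\sum_{j<k}(k-j)\,d_j(\be).
\end{equation}

\medskip\noindent
2.\enspace\emph{Return to $\fg$.} Apply Section~\ref{sect3.1} to $\fa=\fg$, with the scalar
product of weights multiplied by $\hbar$. Let $\bar M_0=U(\fn^s_-)$ be the Verma module over
$\hat\fg^s$ with highest weight $\la+\ep\rho$. Let $\bar M_1=U(\fn_-)$ be the Verma module over
$\fg$ whose highest weight has rescaled scalar product $\mu$ with every simple root. Denote by
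$\bar S$ the product of their contravariant forms. The homomorphism $\spz:f_a\mapsto f_{i(a)}$
maps $M_0$ to $\bar M_0$ and $M_1$ to $\bar M_1$. We claim that
\begin{equation}\label{pol}
\sum_{\tau\in G}S(m,\tau m')=\bar S(\spz m,\spz m'),\qquad m,m'\in V .
\end{equation}

The map $\spz$ preserves $s$ and the scalar products of roots with roots and with the highest
weights. By \eqref{rule} it commutes with $\partial$. So its transpose $\spz^*:\fn_+\to\ff^*$ is a
homomorphism of Lie algebras, and $\spz^*e_i=\sum_{i(a)=i}e_a$. By \eqref{coact} and induction on
the degree, $\spz$ commutes with $\nu$ on $M_0$ and, taking $s=1$, on $M_1$. This means that
\[
\spz(\spz^*(x)\,m)=x\,\spz(m),
\]
where $x\in\fn^s_+$ for $M_0$ and $x\in\fn_+$ for $M_1$.

Write $m'$ through products of Lie monomials $y$, and replace every letter $f_a$ by
$\sum_{i(b)=i(a)}f_b$. This turns $\iota(y)$ into $\spz^*\iota(\spz y)$. It turns $m'$ into a
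vector $m''$ whose component of degree $[n]$ is $\sum_\tau\tau m'$. Computing $S(m,m'')$ by
\eqref{S} in each tensor factor gives \eqref{pol}.

The map $\spz$ sends $V^G$ onto the component of degree $\be$ of $\bar M_0\ot\bar M_1$, and $R^G$
onto that of $\fn^s_-(\bar M_0\ot\bar M_1)$. The form $S$ is $G$-invariant. So by \eqref{pol},
$K^G$ is the preimage in $V^G$ of the left kernel of $\bar S$.

In every nonzero degree $\Omega$ acts on $\bar M_1$ by a nonzero scalar, since
$\mu\notin\mathsf E$. Hence $\bar M_1$ has no singular vectors in these degrees, and its form is
non-degenerate. Thus the left kernel of $\bar S$ is $K_0\ot\bar M_1$, where the submodule $K_0$ is
the left kernel of the form on $\bar M_0$. It follows that $(V/(K+R))^G$ is the component of
degree $\be$ in the space of $\fn^s_-$-coinvariants of $(\bar M_0/K_0)\ot\bar M_1$. The module
$\bar M_1$ is free over $U(\fn^s_-)$. So this space has the character
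\begin{equation}\label{cside}
\ch(\bar M_0/K_0)\prod_{\al\in\Delta_+,\ s(\al)\ne1}(1-e^{-\al})^{-\mult\al}.
\end{equation}

\medskip\noindent
3.\enspace\emph{The highest weight.} By the second relation \eqref{gens},
$\partial_s\mathsf f_j=0$. Hence $\partial'\mathsf f_j=\partial\mathsf f_j$. By \eqref{psi} and
\eqref{T}, in the original normalization of the form, the relations
\[
[\mathsf e_j,\mathsf f_{j'}]=\delta_{jj'}\mathsf h_j,\qquad
\mathsf h_j=\be_j+(\rho,\be_j)-\tfrac12(\be_j,\be_j),
\]
hold on $\bar M_0$. On the highest vector $\mathsf h_j$ has the eigenvalue \eqref{las}, with
$\la+\ep\rho$ in place of $\la$. The words in the $\mathsf e_j$ and in the $\mathsf f_j$ span
$U(\fn^s_\pm)$, and their Gram matrix is determined by these relations and by the weights. It is
therefore the Gram matrix of $M_s(\la_s)$, and
\[
\ch(\bar M_0/K_0)=\sum_{j<k}(k-j)\ch_jM_s(\la_s).
\]
The number \eqref{qside} equals the coefficient of $e^{-\be}$ in \eqref{cside} for every $k$.
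Induction on $k$ proves the theorem.\qed

\subsection{Proof of Corollary~\ref{cor2}}

By \eqref{jordan}, a real root $\al$ belongs to $\Delta(\La)$ if and only if $s(\al)=1$ and
$2(\la+\rho,\al)/(\al,\al)\in\ZZ$. In the same way, $\zeta$ is a root of unity if and only if
$(\la+\rho,\delta)=0$, and then $\zeta=s(\delta)$. By \eqref{las}, the weight $\la_s$ shifted by
the Weyl vector of $\fg_s$ pairs with the roots of $\fg_s$ as $\la+\rho$ does. So $W(\La)$ is the
integral Weyl group of $\la_s$, with the same shifted action.

A simple root $\be_j$ of $\fg_s$ is either a multiple of $\delta$ or a real root of $\fg$. In the
first case it is orthogonal to all roots and splits off a Heisenberg algebra. This algebra
contributes the factor $(1-e^{-\be_j})^{-1}$ to $\ch L_s(\la_s)$ if $(\la+\rho,\delta)\ne0$, and
the factor $1$ otherwise.

The real $\be_j$ have pairwise non-positive scalar products. So they are finite in number, and
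their Cartan matrix is positive semidefinite. Each of its components is affine, because the set
of real roots with $s=1$ is stable under the shift by a multiple of $\delta$. The null root of a
component is a positive multiple of $\delta$. The module $L_s(\la_s)$ is the tensor product of
irreducible modules over the components and the Heisenberg algebras.

In case (i) all components have non-critical level, and their shifted levels are positive
rational multiples of $(\la+\rho,\delta)$. For non-critical weights of an affine Lie algebra, the
existence of $\la_0$ and the two formulas in (i) are the theorem of Kashiwara and Tanisaki
\cite{KT}. We multiply these formulas over the components and use \eqref{main-id}.

In case (ii) the real roots with $s=1$ are $\al+k\delta$, where $\al$ runs over a subsystem of the
finite root system and $k$ over a class modulo $d$ which depends on $\al$. So the components are
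untwisted. Their weights are critical and have no integral real roots. For such weights the
Kac--Kazhdan formula (conjectured in \cite{KK}; for proofs see \cite{Ku,A}) gives
$\ch L_s(\la_s)=\prod(1-e^{-\al})^{-1}$, the product being taken over the positive real roots with
$s(\al)=1$. It remains to substitute this into \eqref{main-id}.\qed

\end{document}
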